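# A short proof of the destruction of invariant circles by analytic perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Wang proved that an invariant circle of the integrable twist map with a $\mu$-approximated rotation number can be destroyed by Gevrey-$\alpha$ perturbations of the generating function that are arbitrarily small in $C^r$, for $r<2+(2-2/\alpha)(1+\mu)$. We give an elementary proof, with an explicit real-analytic perturbation, in the larger range $r<4+2\mu$. The proof follows a single orbit by means of a one-line inequality. From the theory of twist maps it uses only Birkhoff's graph theorem.

## 1. Introduction

Let $V$ be a smooth 1-periodic function. The generating function $\frac12(x-x')^2+V(x')$ defines the exact area-preserving twist map
$$F_V(x,y)=\bigl(x+y,\ y+V'(x+y)\bigr)$$
of $(\mathbb R/\mathbb Z)\times\mathbb R$. An *invariant circle* is an invariant, homotopically nontrivial, simple closed curve. Rotation numbers are computed with the lift given by this formula. For non-integer $r$, $C^r$ denotes the Hölder class.

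Let $\mu\ge0$. An irrational number $\omega$ is *$\mu$-approximated* if, for some $A>0$,
$$\operatorname{dist}(q\omega,\mathbb Z)<Aq^{-1-\mu}\quad\text{for infinitely many integers }q\ge1. \tag{1}$$
Every irrational number is $0$-approximated. The Liouville numbers are those that are $\mu$-approximated for all $\mu$.

### Previous results

The theorem we reprove is the following.

> **Theorem (Wang [W2]).** Let $\omega$ be $\mu$-approximated, $\alpha>1$ and $r<2+(2-\frac2\alpha)(1+\mu)$. There are Gevrey-$\alpha$ functions $V$, arbitrarily small in $C^r$, such that $F_V$ has no invariant circle with rotation number $\omega$. If $\omega$ is Liouville, they can be taken arbitrarily small in $C^\infty$.

For $C^\infty$ perturbations, Herman [H1, Ch. II] had obtained the range $r<4$ for every $\omega$. This is optimal for numbers of constant type [H2]. Wang [W1] gave a variational proof of Herman's result. Mather [M] treated Liouville numbers in the $C^\infty$ topology, and Forni [F] treated a smaller class of numbers in the analytic topology.

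Later, Wang [W3] obtained trigonometric polynomial perturbations for $r<3+\mu$, and studied such perturbations for Hamiltonian flows in [W4]. Chen and Cheng [CC] showed that the absence of an invariant circle with a given rotation number is an open condition. Liu and Wang [LW] recently revisited Herman's mechanism, proving destruction by Aubry–Mather theory.

### Results

**Theorem 1.** *For each integer $k\ge1$ there is a constant $C_k$ with the following property. For all integers $n\ge8$ and $q\ge1$ there is a real-analytic 1-periodic function $V$ such that:*

*(a) $\|V\|_{C^r}\le C_k\,q^{r-2}n^{-2}$ for $0\le r\le k$;*

*(b) the rotation number $\omega$ of any invariant circle of $F_V$ satisfies*
$$\operatorname{dist}(q\omega,\mathbb Z)\ge\frac1{C_k\,n\log n}.$$

**Theorem 2.** *Let $\omega$ be $\mu$-approximated and $0\le r<4+2\mu$. There are real-analytic 1-periodic functions $V$, arbitrarily small in $C^r$, such that $F_V$ has no invariant circle with rotation number $\omega$. If $\omega$ is Liouville or rational, they can be taken arbitrarily small in $C^\infty$.*

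Theorem 2 contains Wang's theorem. Indeed, analytic periodic functions are Gevrey-$\alpha$ for every $\alpha\ge1$, and $2+(2-\frac2\alpha)(1+\mu)<4+2\mu$.

### What is new

The contribution is the proof. I claim no priority for the exponent $4+2\mu$, which can also be reached by letting $\alpha\to\infty$ in Wang's theorem and then using openness and approximation.

Three ideas come from Herman [H1, Ch. II]: the functional equation (2) below, the use of a force $f+f^{-1}-2\,\mathrm{id}$ with $f$ close to the identity, and the rescaling by $q$. See [KW] for a recent account of his construction. Herman, like Wang in [W1, W2], then adds a *localized* perturbation.

We instead add a force that is *positive everywhere except on one short interval*, and follow an orbit that jumps over that interval. This orbit is only ever pushed forward. A one-line induction bounds its speed from below, and hence bounds the rotation number from below. Since only a sign condition is needed, the added force can be a trigonometric polynomial.

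Compared with the variational proofs, this removes minimal configurations, the Peierls barrier, its modulus of continuity and all Gevrey estimates. Compared with Herman's construction followed by smoothing, it removes the cutoff functions, the linear model near the saddle and the openness argument. We also do the rescaling without the uniqueness theorem for invariant circles, by taking a minimum of translates, a device familiar from Aubry–Mather theory.

## 2. The functional equation

Let $\mathcal H$ be the set of increasing homeomorphisms $g$ of $\mathbb R$ with $g(x+1)=g(x)+1$. For $g\in\mathcal H$, Poincaré's rotation number $\rho(g)=\lim_{j\to\infty} g^j(x)/j$ exists and does not depend on $x$. It satisfies $\rho(g^{-1})=-\rho(g)$. If $g^m(x)\ge x+1$ for some $x$ and some $m\ge1$, then iteration gives $\rho(g)\ge1/m$.

**Birkhoff's graph theorem** ([B]; see [H1, Ch. I]). *Every invariant circle of $F_V$ is the graph of a continuous 1-periodic function $\psi$.*

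The dynamics on such a circle lifts to $g=\mathrm{id}+\psi\in\mathcal H$, and the rotation number of the circle is $\rho(g)$. Invariance says that $\psi(x)=\psi(g^{-1}(x))+V'(x)$, that is,
$$g+g^{-1}=2\,\mathrm{id}+V'. \tag{2}$$

**Lemma 3 (rescaling).** *Let $\varphi$ be 1-periodic, let $q\ge1$ and $p$ be integers, and suppose that $V'(x)=\varphi(qx)/q$. If $F_V$ has an invariant circle with rotation number $\omega$, then there is $G\in\mathcal H$ with $\rho(G)=q\omega-p$ and*
$$G+G^{-1}=2\,\mathrm{id}+\varphi. \tag{3}$$

*Proof.* Take $g$ as in (2), and for $i\in\mathbb Z$ put
$$g_i(x)=q\,g\Bigl(\frac{x+i}q\Bigr)-i.$$
Each $g_i$ is an increasing homeomorphism of $\mathbb R$ that solves (3). Moreover $g_{i+q}=g_i$ and $g_i(x+1)=g_{i+1}(x)+1$. Hence $H=\min_i g_i$ belongs to $\mathcal H$. It also solves (3), because
$$H^{-1}=\max_i g_i^{-1}=\max_i\,(2\,\mathrm{id}+\varphi-g_i)=2\,\mathrm{id}+\varphi-H.$$

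Choose $i$ with $H(0)=g_i(0)$. The sequences $H^j(0)$ and $g_i^j(0)$ agree for $j=0,1$, and both satisfy $x_{j+1}+x_{j-1}=2x_j+\varphi(x_j)$. Thus $H^j(0)=g_i^j(0)=qg^j(i/q)-i$ for all $j$, and so $\rho(H)=q\omega$. Take $G=H-p$, whose inverse is $H^{-1}+p$. ∎

## 3. A fast orbit

Fix an integer $n\ge8$ and put
$$f(x)=x+\frac{\sin2\pi x}{n},\qquad a=\frac14,\qquad J=(a,f(a))=\Bigl(a,\ a+\frac1n\Bigr).$$
Then $f\in\mathcal H$, $f(0)=0$ and $0<f'<2$. Define
$$\Phi(x)=f(x)+f^{-1}(x)-2x=\frac1n\Bigl(\sin2\pi x-\sin\bigl(2\pi f^{-1}(x)\bigr)\Bigr). \tag{4}$$

**Lemma 4.** *Let $\beta>0$, and suppose that $\varphi\ge\Phi+\beta$ outside $J+\mathbb Z$. Then every solution $G\in\mathcal H$ of (3) satisfies*
$$|\rho(G)|\ge\frac1{1+8n\log\bigl(1+\frac1{4n\beta}\bigr)}.$$

*Proof.* **The orbit.** For $x\in[0,a]$ we have $0\le f^{-1}(x)\le x\le\frac14$. Hence $\Phi(x)\ge0$ by (4), and $\varphi(x)>0$. By (3), $G$ has no fixed point in $[0,a]$. Since $G^{-1}$ also solves (3), we may assume that $G>\mathrm{id}$ on $[0,a]$.

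The sequence $x_j=G^j(a)$, $j\in\mathbb Z$, is then increasing. It cannot stay in $[0,a]$ as $j\to-\infty$, since its limit would be a fixed point. So there is $l\le0$ with
$$x_{l-1}<0\le x_l.$$

**The induction.** Let $u$ be either $f$ or $f^{-1}$. In both cases $u+u^{-1}=2\,\mathrm{id}+\Phi$. If $x_j\ge u(x_{j-1})$ and $x_j\notin J+\mathbb Z$, then (3) gives
$$x_{j+1}\ \ge\ u(x_j)+\bigl(u^{-1}(x_j)-x_{j-1}\bigr)+\beta\ \ge\ u(x_j)+\beta. \tag{5}$$
The inequality $x_j\ge u(x_{j-1})$ holds at $j=l$, because $x_l\ge0=u(0)>u(x_{l-1})$. By induction, (5) holds for both choices of $u$, from $j=l$ until the orbit enters $J+\mathbb Z$.

The points $x_l,\dots,x_0$ lie in $[0,a]$, which is disjoint from $J+\mathbb Z$. So (5) holds at $j=0$, and gives $x_1>f(a)$: *the orbit jumps over $J$.* The induction therefore continues as long as $x_j\le a+1$, and we obtain
$$x_{j+1}\ge\max\{f(x_j),f^{-1}(x_j)\}+\beta\qquad\text{whenever }a\le x_j\le a+1. \tag{6}$$

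**Counting the steps.** Let $d(x)=\operatorname{dist}(x,\frac12\mathbb Z)$, so that $|f(x)-x|\ge4d(x)/n$. If $f(x)<x$, then $f'<2$ gives $f^{-1}(x)-x\ge\frac12(x-f(x))$. Hence $\max\{f(x),f^{-1}(x)\}\ge x+d(x)/n$ for all $x$. By (6),
$$x_{j+1}-x_j\ge s(x_j)\quad\text{whenever }a\le x_j\le a+1,\qquad\text{where } s(x)=\beta+\frac{d(x)}n.$$
As $s\ge\beta$, there is a last index $m\ge0$ with $x_m\le a+1$.

The function $s$ is 1-Lipschitz, so $s\le2s(x_j)$ on $[x_j,x_j+s(x_j)]$. Thus $\int_{x_j}^{x_{j+1}}dx/s(x)\ge\frac12$ for $0\le j<m$. Summing over $j$,
$$\frac m2\le\int_a^{a+1}\frac{dx}{s(x)}=4\int_0^{1/4}\frac{dt}{\beta+t/n}=4n\log\Bigl(1+\frac1{4n\beta}\Bigr).$$
Finally $G^{m+1}(a)>a+1$, so $\rho(G)\ge1/(m+1)$. ∎

## 4. Proofs of the theorems

*Proof of Theorem 1.* Let $N=2n^2$, and let
$$K(t)=\sum_{|j|<N}\Bigl(1-\frac{|j|}N\Bigr)e^{2\pi\mathrm i jt}=\frac1N\Bigl(\frac{\sin\pi Nt}{\sin\pi t}\Bigr)^2$$
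be the Fejér kernel. Let $c=a+\frac1{2n}$ be the midpoint of $J$, and put
$$\beta=N^{-k-2},\qquad \varphi(x)=\Phi(x)+2\beta\bigl(1-K(x-c)\bigr),\qquad V(x)=\frac1{q^2}\int_0^{qx}\varphi(t)\,dt.$$
The function $\Phi$ is analytic, 1-periodic and odd, and $K$ has mean $1$. So $\varphi$ has mean zero, and $V$ is analytic and 1-periodic.

(a) Replace $1/n$ by a parameter $\varepsilon$ in the definitions of $f$ and $\Phi$. By the implicit function theorem, $f^{-1}(x)$ is analytic in $(\varepsilon,x)$ for $|\varepsilon|<1/(2\pi)$. The difference of sines in (4) vanishes at $\varepsilon=0$. Hence $\Phi/\varepsilon^2$ is analytic in $(\varepsilon,x)$ and periodic in $x$, so each of its derivatives is bounded for $|\varepsilon|\le\frac18$. This gives $\|\Phi\|_{C^k}=O_k(n^{-2})$.

The Fourier expansion of $K$ gives $\|K\|_{C^k}=O_k(N^{k+1})$. So the second term of $\varphi$ has $C^k$ norm $O_k(1/N)$, and therefore $\|\varphi\|_{C^k}=O_k(n^{-2})$. The same bound holds for the periodic function $W(x)=\int_0^x\varphi$. Since $V(x)=q^{-2}W(qx)$, and the substitution $x\mapsto qx$ multiplies the $C^r$ norm by at most $q^r$, (a) follows.

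(b) If $x\notin J+\mathbb Z$, then $\operatorname{dist}(x-c,\mathbb Z)\ge\frac1{2n}$. Hence $|\sin\pi(x-c)|\ge1/n$, and $K(x-c)\le n^2/N=\frac12$. Thus $\varphi\ge\Phi+\beta$ outside $J+\mathbb Z$.

If $F_V$ has an invariant circle with rotation number $\omega$, Lemmas 3 and 4 give, for every $p\in\mathbb Z$,
$$|q\omega-p|\ge\frac1{1+8n\log\bigl(1+(2n^2)^{k+2}\bigr)}\ge\frac1{C_k\,n\log n}.\qquad ∎$$

*Proof of Theorem 2.* Fix an integer $k\ge\max\{r,1\}$. Since $r<4+2\mu$, we can choose $\sigma>0$ with
$$\frac{r-2}2<\sigma<1+\mu.$$
Let $q\to\infty$ through the integers satisfying (1), and apply Theorem 1 with $n=\lceil q^\sigma\rceil$. Then
$$\|V\|_{C^r}\le C_k\,q^{r-2-2\sigma}\to0,$$
while
$$n\log n\cdot\operatorname{dist}(q\omega,\mathbb Z)=O\bigl(q^{\sigma-1-\mu}\log q\bigr)\to0.$$
By (b), for large $q$ the map $F_V$ has no invariant circle with rotation number $\omega$.

If $\omega$ is Liouville, this argument applies to every $r$. If $\omega=p/q$ is rational, the same conclusion follows for every $r$ by fixing $q$ and letting $n\to\infty$ in Theorem 1. In either case, for each $k$ there is an analytic $V_k$ with $\|V_k\|_{C^k}<1/k$ such that $F_{V_k}$ has no invariant circle with rotation number $\omega$. Then $V_k\to0$ in $C^\infty$. ∎

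**Remark.** In both theorems $V$ can be taken to be a trigonometric polynomial. The Fourier partial sums of $\varphi$ have mean zero and converge to $\varphi$ in $C^k$. A sufficiently long partial sum therefore has $C^k$ norm $O_k(n^{-2})$ and satisfies the hypothesis of Lemma 4 with $\beta/2$ in place of $\beta$. Using it instead of $\varphi$ changes only the constant $C_k$.
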